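\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lb}{\underline{L}}

\begin{document}

\title[Trapped surfaces and a maximum principle]{Trapped surfaces and a maximum principle for large solutions to a scalar quasilinear wave equation satisfying the weak null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\partial_t^2u=c(u)^2\Delta u$ in three space dimensions without assuming that the data are small. For $c(u)=(1-u)^{-1}$ we find an exact monotonicity formula along light rays. It has two consequences for solutions of any size and with no symmetry. One is a maximum principle. The other is an analogue of Penrose's incompleteness theorem: if the data contain a trapped surface, then the solution either breaks down in finite time or is unbounded. For radial solutions we obtain a pointwise trapping criterion for every increasing $c$, and for $\partial_t^2u=(1+u)\Delta u$ it forces breakdown in finite time. The threshold is sharp, since outgoing pulses below it give global decaying solutions.
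\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider the quasilinear wave equation
\begin{equation}\label{qwe}
\partial_t^2u=c(u)^2\Delta u\qquad\text{in }\R^{1+3}_{t,x}
\end{equation}
with initial data of arbitrary size,
\begin{equation}\label{init}
(u,u_t)|_{t=0}=(u_0,u_1)\in C_c^\infty(\R^3),\qquad \operatorname{supp}(u_0,u_1)\subset\{|x|\leq R\}.
\end{equation}
The speed $c$ is smooth on an open interval $I\ni0$, with $c>0$, $c'>0$ and $c(0)=1$. A \emph{solution} is a smooth function with values in $I$. Decreasing speeds are covered by changing $u$ to $-u$. The standard examples are $c^2=1+u$ and $c=1+u$. We pay particular attention to $c=(1-u)^{-1}$, that is, to
\begin{equation}\label{model}
(1-u)^2\,\partial_t^2u=\Delta u,\qquad u<1,
\end{equation}
in which the refractive index $1/c$ is an affine function of the field.

For small data, \eqref{qwe} has global solutions by the work of Lindblad \cite{lind92,lind08} and Alinhac \cite{alin}. Yu \cite{yu21} proved that these solutions have modified scattering. The reduced system that describes them is globally solvable for data of every size. This raises the question of how much of the theory depends on smallness, and of what ends it when the data grow.

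We show that trapped surfaces are an obstruction to decay, and that for outgoing radial pulses they give the exact threshold. The tool is the Raychaudhuri equation for the light cones of the solution, which is treated perturbatively in \cite{yu21}. For \eqref{model}, after a renormalization, its right-hand side is exactly a negative sum of squares. The methods of comparison geometry then apply to solutions of any size, including those whose light cones form caustics.

\subsection{Background}
John \cite{john} showed that quadratic nonlinearities in three space dimensions can cause blowup for arbitrarily small data. The null condition of Klainerman \cite{klai} and Christodoulou \cite{chri} prevents this. Since $c'(0)\neq0$, the equation \eqref{qwe} violates the null condition, but it satisfies the weak null condition of Lindblad and Rodnianski \cite{lindrodn}. Its small solutions are now well understood. Their behavior near the light cone is described by Deng and Pusateri \cite{dengpusa} and by Yu \cite{yu20,yu21}. Their behavior inside the cone is described by Yu \cite{yu24} and by Luk, Oh and Yu \cite{loy}, who also prove that a small solution with an unusually fast interior decay must vanish.

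Much less is known for large data. In one space dimension, Glassey, Hunter and Zheng \cite{ghz} asked whether all smooth solutions to \eqref{qwe} are global. Sugiyama \cite{sugi} has recently proved this for positive, bounded, increasing speeds with bounded derivative. In three dimensions, Speck \cite{speck} showed for the two standard examples that hyperbolicity is lost in finite time for an open set of data whose spatial derivatives are small. We know of no earlier a priori pointwise bound for large nonsymmetric solutions to \eqref{qwe} in three dimensions, and of no sharp criterion for breakdown.

\subsection{The geometric reduced system for large data}\label{sec1.2}
The following heuristic explains the constants in our theorems and is not used in the proofs. Let $q$ be an optical function and $\mu=q_t-q_r$. For a solution of size $\eps$, it is shown in \cite{yu21} that
\[
\mu\approx A_1\exp\big(-\tfrac12GAs\big),\qquad s=\eps\ln t-\text{const}.
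\]
For \eqref{qwe} we have $G=2c'(0)$. The scattering data $\eps A$ is the limit of $-\frac r2(u_t-u_r)$ along an outgoing ray. The distance between neighboring wave fronts is proportional to $1/|\mu|$, so it behaves like $t^{\beta}$ with $\beta=c'(0)\eps A$.

The reduced system allows every value of $\beta$. The actual fronts, however, must fit inside a ball of radius $t+O(1)$. The description should therefore fail at $\beta=1$. This value is attained by the function defined by $c(u)=r/t$, which solves \eqref{qwe} exactly and does not decay.

\subsection{A monotonicity formula}
Put $v=1/c(u)$. Consider a surface in $\R^3$ moving with normal velocity $c(u)n$. Let $H$ be the sum of its principal curvatures, so that $H=2/r$ for an expanding sphere, and let $\rho^2$ be its area density. Set
\begin{equation}\label{deftheta}
L=\partial_t+c\,n\cdot\nabla,\qquad\Lb=\partial_t-c\,n\cdot\nabla,\qquad\theta=H-\Lb v.
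\end{equation}
For solutions to \eqref{model} we prove in Section \ref{s3} that
\begin{equation}\label{mono}
L\big(\rho\sqrt v\,\theta\big)=-\frac{\rho}{\sqrt v}\Big(\frac12(Lv)^2+\frac{|\nabla_Sv|^2}{v^2}+|\hat h|^2\Big)\leq0.
\end{equation}
Here $\nabla_S$ is the tangential gradient and $\hat h$ is the trace-free part of the second fundamental form. Thus $\theta$ plays the role of the null expansion in general relativity, and \eqref{mono} plays the role of the null energy condition. On an outgoing sphere in the wave zone, $\theta\approx2(1-\beta)/r$.

\begin{defn}
Let $S$ be the smooth boundary of a bounded open set in $\R^3$, with outward normal $n$. We say that $S$ is \emph{trapped} for the problem \eqref{model}, \eqref{init} if
\begin{equation}\label{trapped}
H+u_1-c(u_0)\,\partial_nu_0<0\qquad\text{everywhere on }S.
\end{equation}
\end{defn}

It is well known that the relevant Ricci component of such a metric is a derivative along $L$ up to lower order terms. See Klainerman--Rodnianski \cite{klairodn}, Smith--Tataru \cite{smittata} and \cite[Section 3.5]{yu21}. The new observation is that for \eqref{model} the lower order terms have a sign.

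We apply \eqref{mono} in two ways. On a backward light cone we combine it with the Gauss map argument behind Willmore's inequality \cite{will}. On the boundary of the future of a trapped surface we follow Penrose \cite{penr}; see Case \cite{case} for a version of his theorem with a modified expansion. Penrose's argument produces focal points on all generators. That does not happen here, and we obtain a contradiction by counting volume instead.

\subsection{The main theorems}
The first two theorems assume neither smallness nor symmetry. For a solution to \eqref{model} on $[0,T]$ we write
\[
V(T)=\sup_{[0,T]\times\R^3}(1-u)\geq1.
\]

\begin{thm}[Maximum principle]\label{thm1}
Let $u$ be a solution to \eqref{model}, \eqref{init} on $[0,T]$.
\begin{enumerate}[\rm a)]
\item Let $\Lambda=\sup\big(u_1+c(u_0)|\nabla u_0|\big)$. If $\Lambda R<2$, then
\[
1-u\geq\Big(1-\frac{\Lambda R}2\Big)^2\inf(1-u_0)\qquad\text{on }[0,T]\times\R^3.
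\]
In particular, if $u_0=0$ and $u_1\leq0$, then $u\leq0$.
\item If the data are not identically zero, then
\[
u(T,x)<0\qquad\text{whenever }\ V(T)(|x|+R)\leq T.
\]
\end{enumerate}
\end{thm}

\begin{thm}[Trapped surfaces]\label{thm2}
Suppose that the data \eqref{init} for \eqref{model} admit a trapped surface. There is $c_*>0$, depending only on the data and the surface, such that every solution on $[0,T]$ with $T\geq2$ satisfies
\[
V(T)\geq c_*(\ln T)^{1/4}.
\]
In particular, there is no bounded global solution.
\end{thm}

For radial solutions we can treat every speed. Put $K(u)=\int_0^u\sqrt{c(u')}\,du'$. The trapping condition becomes
\begin{equation}\label{trappedrad}
K(u_0)-\frac{r\big(u_1-c(u_0)\partial_ru_0\big)}{\sqrt{c(u_0)}}>\frac2{c'(0)}\qquad\text{at some }r>0.
\end{equation}
For \eqref{model} the left side equals $2-r\sqrt v\,\theta$, so \eqref{trappedrad} says exactly that a centered sphere is trapped.

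\begin{thm}[Radial solutions]\label{thm3}
Let the data be radial, and let $[0,T_*)$ be the maximal interval of existence for \eqref{qwe}, \eqref{init}.
\begin{enumerate}[\rm a)]
\item If $T_*<\infty$ and $u$ stays in a compact subset of $I$, then $\partial u$ is bounded on $[0,T_*)\times\{|x|\geq r_1\}$ for every $r_1>0$.
\item If \eqref{trappedrad} holds, then either $T_*<\infty$, or $\|u(t)\|_{L^\infty}$ does not tend to $0$ as $t\to\infty$.
\item If \eqref{trappedrad} holds and $c(u)=(1+u)^\alpha$ on $I=(-1,\infty)$ with $0<\alpha<2$, then $T_*<\infty$.
\end{enumerate}
\end{thm}

To show that the constants in \eqref{trapped} and \eqref{trappedrad} are optimal, we use short pulses in the sense of Christodoulou \cite{chri09}. Fix $\Phi\in C_c^\infty((-1,0))$ and a smooth function $\chi$ with $\chi=0$ for $r\leq1/4$ and $\chi=1$ for $r\geq1/2$. For small $\delta>0$ let
\begin{equation}\label{pulse}
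u_0=\delta\,\Phi\Big(\frac{r-1}\delta\Big),\qquad u_1=\frac{\chi(r)}r\int_r^\infty c(u_0)\,\partial_{r'}^2(r'u_0)\,dr'.
\end{equation}
The formula for $u_1$ makes the pulse outgoing. It gives $u_1=-\Phi'+O(\delta)$, so the first derivatives of the data are not small.

\begin{thm}[The sharp threshold]\label{thm4}
Let $\beta=c'(0)\max\Phi'$, and consider \eqref{qwe} with the data \eqref{pulse}.
\begin{enumerate}[\rm a)]
\item Suppose that $\beta<1$, and fix $0<\sigma<1-\beta$. For $\delta$ sufficiently small the solution is global, and $|u|\leq C\delta(1+t)^{-\sigma}$. The quantity $r(u_t-cu_r)$ has a limit along every outgoing ray. On the ray starting at $r=y\in[1-\delta,1]$, this limit is $-2\Phi'((y-1)/\delta)+O(\delta)$.
\item Suppose that $\beta>1$. For $\delta$ sufficiently small, \eqref{trappedrad} holds. In particular, for $c^2=1+u$ and for $c=1+u$ the solution breaks down in finite time.
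\end{enumerate}
\end{thm}

\begin{rmk}
Condition \eqref{trapped} is open in $C^1\times C^0$. It holds, for example, if $u_0=0$ and $u_1<-H$ on $S$. It also holds for nonsymmetric data with arbitrarily small amplitude and energy. Indeed, take $u_0=\delta\Phi(q,\omega)$ and $u_1=-\Phi_q(q,\omega)$, where $q=(r-1)/\delta$ and $\omega=x/r$. If $\Phi_q>1$ on a smooth graph $q=f(\omega)$, then $\theta=2-2\Phi_q+O(\delta)<0$ on that graph.
\end{rmk}

\begin{rmk}
Part a) of Theorem \ref{thm1} is a quasilinear form of the positivity of Kirchhoff's formula. It restricts $u_1$ from one side only, and it prevents the degeneration $u\to1$ for as long as the solution is smooth. Part b) concerns points at which a linear wave vanishes by Huygens' principle. It shows that a solution of any size which vanishes at one such point is identically zero. Unlike the small data results of \cite{yu24,loy}, it gives no rate.
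\end{rmk}

\begin{rmk}\label{rmknull}
If $u$ solves \eqref{qwe}, then $v=1/c(u)$ satisfies
\[
v_{tt}-v^{-2}\Delta v=(1/c)''(u)\,\big(u_t^2-c^2|\nabla u|^2\big).
\]
So every equation \eqref{qwe} agrees with \eqref{model} up to a change of unknown and a null form. We can handle this null form for large solutions only in radial symmetry, which is why Theorems \ref{thm1} and \ref{thm2} are restricted to \eqref{model}. Two further questions remain open. We do not decide whether the solutions in Theorem \ref{thm2} break down or grow forever. We also do not prove large data regularity: Theorem \ref{thm3} leaves open a singularity at the origin.
\end{rmk}

\section{Preliminaries}\label{s2}

\subsection{Notations}
We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\leq CY$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. Constants are independent of time. In Section \ref{s7} they are also independent of $\delta$. We write $r=|x|$, and $\partial u$ for the spacetime gradient. The closed ball of radius $R$ about the origin is $B_R$.

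\subsection{Local theory}\label{sec2.2}
The problem \eqref{qwe}, \eqref{init} has a unique solution on a maximal interval $[0,T_*)$, and $u=0$ for $|x|\geq t+R$; see \cite[Chapter 6]{horm}. Radial data give radial solutions. Since $c$ depends only on $u$, the Moser inequalities give
\[
\big\|\partial_x^\kappa(c(u)^2\Delta u)-c(u)^2\Delta\partial_x^\kappa u\big\|_{L^2}\lesssim\|\partial u\|_{L^\infty}\|\partial u\|_{H^{|\kappa|}}
\]
while $u$ stays in a compact subset of $I$. Hence, if $T_*<\infty$, either $u$ leaves every compact subset of $I$ or $\partial u$ is unbounded.

\subsection{Rays and fronts}
Let $u$ be a solution on $[0,T]$. Extend $v=1/c(u)$ to a smooth positive function on $\R^{1+3}$ which equals $1$ outside a compact set, and write $c=1/v$. The equation will be used only for $0\leq t\leq T$.

The metric $g=-dt^2+v^2|dx|^2$ is globally hyperbolic. A curve $x(t)$ is causal if $|\dot x|\leq c$. We denote the causal and chronological futures and pasts by $J^\pm$ and $I^\pm$, and we identify subsets of $\R^3$ with subsets of $\{t=0\}$. The null geodesics parametrized by $t$, which we call \emph{rays}, solve
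\begin{equation}\label{rays}
\dot x=c\,n,\qquad\dot\xi=-|\xi|\nabla c,\qquad n=\xi/|\xi|.
\end{equation}
For any smooth family of rays, \eqref{rays} implies
\begin{equation}\label{gauss}
\frac d{dt}(\xi\cdot dx)=0,
\end{equation}
where $dx$ is the differential with respect to the parameters.

A \emph{front} is a family of rays, parametrized by a surface with a given area form, such that $\xi\cdot dx=0$. By \eqref{gauss}, the rays through a point form a front, and so do the rays normal to a surface. We denote by $\rho^2$ the area Jacobian of $x(t;\cdot)$. It vanishes exactly at the focal points. Where $\rho>0$, the front is a smooth surface moving with normal velocity $cn$, and the usual variation formulas give
\begin{equation}\label{var}
Ln=-\nabla_Sc,\qquad L\ln\rho=\tfrac12cH,\qquad LH=-\Delta_Sc-c|h|^2.
\end{equation}
Here $h$ is the second fundamental form with respect to $n$, so that $|h|^2=\frac12H^2+|\hat h|^2$, and $\Delta_S$ is the Laplacian of the surface.

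We use the following facts from \cite[Theorem 10.51 and Chapter 14]{oneill}, together with their time reversals.

\begin{lem}\label{causal}
The sets $I^+$ are open, and $J^+$ of a compact set is closed. If $p\in I^+(\Sigma)$, then $J^+(p)\subset I^+(\Sigma)$. Let $\Sigma$ be a point or a spacelike surface, and let $p\notin I^+(\Sigma)$. Then every causal curve from $\Sigma$ to $p$ is an unbroken ray, normal to $\Sigma$, with no focal point of $\Sigma$ before $p$.
\end{lem}

\section{The Raychaudhuri equation}\label{s3}

The main result of this section holds for any smooth positive function $v$. When $v=1-u$ and $u$ solves \eqref{model}, its last term vanishes and we obtain \eqref{mono}.

\begin{prop}\label{propray}
On a front with $\rho>0$, the quantity $\theta=H-\Lb v$ satisfies
\[
L\big(\rho\sqrt v\,\theta\big)=-\frac{\rho}{\sqrt v}\Big(\frac12(Lv)^2+\frac{|\nabla_Sv|^2}{v^2}+|\hat h|^2\Big)-\rho\sqrt v\,\big(v_{tt}-v^{-2}\Delta v\big).
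\]
\end{prop}

\begin{proof}
Write $F=v_{tt}-c^2\Delta v$. Since $c=1/v$, the last formula in \eqref{var} reads
\[
LH=c^2\Delta_Sv-2c^3|\nabla_Sv|^2-c|h|^2.
\]
Next we use $Lc=-c^2Lv$, $Ln=c^2\nabla_Sv$ and $\Delta v=\nabla^2v(n,n)+H\partial_nv+\Delta_Sv$. We get
\begin{align*}
L\Lb v&=v_{tt}-c^2\nabla^2v(n,n)-(Lc)\partial_nv-c\,(Ln)\cdot\nabla v\\
&=F+c^2\Delta_Sv+c^2(H+Lv)\partial_nv-c^3|\nabla_Sv|^2.
\end{align*}
The terms containing $\Delta_Sv$ cancel in the difference. Since $2c\,\partial_nv=Lv-\Lb v$, we obtain
\[
vL\theta=-c^2|\nabla_Sv|^2-|\hat h|^2-\tfrac12\big[H^2+(H+Lv)(Lv-\Lb v)\big]-vF.
\]
The bracket equals $(H+Lv)\theta+(Lv)^2$. Finally, $L\ln(\rho\sqrt v)=(H+Lv)/(2v)$ by \eqref{var}. Multiplying by $\rho/\sqrt v$ gives the identity.
\end{proof}

Three space dimensions are used here. The term $\frac12H^2$ in $|h|^2$ is exactly what is needed to complete the product $(H+Lv)\theta$.

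\section{The maximum principle}\label{s4}

In this section $u$ solves \eqref{model} and $v=1-u$. We prove Theorem \ref{thm1}. It suffices to estimate $v_*=v(p)$ at a point $p=(T,x_0)$ with $T>0$.

\subsection{The backward cone}
For $\omega\in\Sp$, let $x(t;\omega)$ be the ray with $x(T)=x_0$ and $n(T)=-\omega$. These rays form a front parametrized by the unit sphere. Put
\[
z(\omega)=x(0;\omega),\qquad e(\omega)=-n(0;\omega),\qquad D=\{z\in\R^3:\ (0,z)\in J^-(p)\}.
\]
The set $D$ is compact. The front may have caustics, so we keep only the rays that end on a supporting plane of $D$. These form the closed set
\[
E=\Big\{\omega\in\Sp:\ e(\omega)\cdot z(\omega)=\max_{z\in D}\,e(\omega)\cdot z\Big\}.
\]

\begin{lem}\label{lemE}
We have $e(E)=\Sp$, and the map $z$ is injective on $E$. For $\omega\in E$ we have $\rho>0$ on $[0,T)$, and
\begin{equation}\label{amgm}
|\det de(\omega)|^{1/2}\leq-\tfrac12\rho H\big|_{t=0}.
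\end{equation}
\end{lem}

\begin{proof}
Let $e_0\in\Sp$. Choose $z_0\in D$ maximizing $e_0\cdot z$, and let $\Sigma$ be the plane through $z_0$ normal to $e_0$. The set $I^-(p)$ is open and $D$ lies on one side of $\Sigma$, so $p\notin I^+(\Sigma)$. By Lemma \ref{causal}, there is a ray from $(0,z_0)$ to $p$ with $n(0)=\pm e_0$. If the sign were positive, the ray would enter the half-space $e_0\cdot x>e_0\cdot z_0$. Curves with constant $x$ are timelike, so $D$ would contain a point of this half-space. Hence $n(0)=-e_0$, and $e_0\in e(E)$.

Now let $\omega\in E$, and let $\mathcal H\supset D$ be the closed half-space whose outward normal at $z(\omega)$ is $e(\omega)$. For small $\tau>0$, the part of $J^-(\mathcal H)$ in $-\tau\leq t\leq0$ is bounded by a smooth hypersurface ruled by rays normal to $\partial\mathcal H$. The continuation of our ray to negative times is one of these. Since $J^-(p)\cap\{t\leq0\}\subset J^-(\mathcal H)$, it follows that
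\[
(-\tau,x(-\tau;\omega))\notin I^-(p).
\]
By Lemma \ref{causal}, $\rho>0$ on $(-\tau,T)$. If $z(\omega')=z(\omega)$ with $\omega'\neq\omega$, we could follow the ray $\omega'$ down to $t=0$ and the ray $\omega$ afterwards. This causal curve is broken, which contradicts Lemma \ref{causal}. So $z$ is injective on $E$.

Near $z(\omega)$, the front at time $0$ is a smooth surface which is contained in $\mathcal H$ and touches $\partial\mathcal H$. Its principal curvatures $\kappa_1,\kappa_2$ with respect to the normal $e=-n$ are therefore nonnegative at $z(\omega)$. We have $\kappa_1+\kappa_2=-H$ and $|\det de|=\rho^2\kappa_1\kappa_2$. The inequality of arithmetic and geometric means gives \eqref{amgm}.
\end{proof}

As $t\to T$ we have $x(t;\omega)=x_0+c(p)(T-t)\omega+O((T-t)^2)$, smoothly in $(t,\omega)$. Thus $\rho\to0$ and $\rho H=2\dot\rho/c\to-2$. Hence $\rho\sqrt v\,\theta\to-2\sqrt{v_*}$. For $\omega\in E$ we integrate \eqref{mono} and obtain
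\begin{gather*}
\rho\sqrt v\,\theta\big|_{t=0}=-2\sqrt{v_*}+2\mathcal F(\omega),\\
\mathcal F(\omega)=\frac12\int_0^T\frac{\rho}{\sqrt v}\Big(\frac12(Lv)^2+\frac{|\nabla_Sv|^2}{v^2}+|\hat h|^2\Big)dt\geq0.
\end{gather*}
At $t=0$ we have $\theta=H+u_1+c(u_0)\,e\cdot\nabla u_0$. So \eqref{amgm} becomes
\begin{equation}\label{kirch}
|\det de|^{1/2}\leq\frac{\sqrt{v_*}-\mathcal F}{\sqrt{1-u_0}}+\frac\rho2\big(u_1+c(u_0)\,e\cdot\nabla u_0\big)\qquad\text{on }E,
\end{equation}
where the data are evaluated at $z(\omega)$ and $\rho$ at $t=0$. On the other hand, $e(E)=\Sp$ and the area formula give
\begin{equation}\label{cover}
\int_E|\det de|\,d\omega\geq4\pi.
\end{equation}

\subsection{Proof of part a)}
Note that $\Lambda\geq0$. Let $E_1=\{\omega\in E:\ z(\omega)\in B_R\}$. The last term in \eqref{kirch} vanishes outside $E_1$, and it is at most $\Lambda\rho/2$ on $E_1$.

The map $z$ sends $E_1$ injectively into the boundary of the convex set $\operatorname{conv}(D)\cap B_R$. Surface area is monotone under inclusion of convex sets, so $\int_{E_1}\rho^2\,d\omega\leq4\pi R^2$. We take the $L^2(E)$ norm in \eqref{kirch} and use \eqref{cover}. After dividing by $\sqrt{4\pi}$, we get
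\[
1\leq\Big(\frac{v_*}{\inf(1-u_0)}\Big)^{1/2}+\frac{\Lambda R}2.
\]
This is the required bound. \qed

\subsection{Proof of part b)}
Suppose that $V(T)(|x_0|+R)\leq T$ and that $v_*\leq1$. We show that the data vanish.

Since $c\geq1/V(T)$, the set $D$ contains the ball of radius $T/V(T)$ about $x_0$, and hence it contains $B_R$. So $|z(\omega)|\geq R$ on $E$, and \eqref{kirch} reduces to
\[
|\det de|^{1/2}\leq\sqrt{v_*}-\mathcal F.
\]
By \eqref{cover}, it follows that $v_*=1$, that $E$ has full measure, and that $\mathcal F=0$ almost everywhere. Along almost every ray we therefore have $v=1$ and $\nabla_Sv=0$. By \eqref{rays} and \eqref{var}, such a ray is the straight line $x_0+(T-t)\omega$. By continuity, $u=0$ on the whole cone $|x-x_0|=T-t$.

On this cone $\nabla u=u_t\,\omega$. The energy
\[
\mathcal E(t)=\frac12\int_{|x-x_0|\leq T-t}\big(v^2u_t^2+|\nabla u|^2\big)\,dx
\]
satisfies
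\[
\mathcal E'(t)=\int_{|x-x_0|\leq T-t}vv_tu_t^2\,dx-\frac12\int_{|x-x_0|=T-t}|\nabla u-u_t\,\omega|^2\,dS.
\]
The last integral vanishes, so $|\mathcal E'|\leq C_T\mathcal E$. Since $\mathcal E(T)=0$, we get $\mathcal E(0)=0$. The ball $|x-x_0|\leq T$ contains $B_R$, so the data are zero. \qed

\section{Trapped surfaces}\label{s5}

We prove Theorem \ref{thm2}. Again $v=1-u$, and we write $V=V(T)$. We follow a family of trapped surfaces and look at the rays that stay on the boundaries of their futures up to time $T$. Trapping pushes the fronts apart, so a volume bound shows that such rays are few. But these rays must also cover surfaces of area $T^2/V^2$, so they cannot be too few.

\subsection{Setup}
Let $\phi$ be the signed distance to the trapped surface $S$, positive outside. Choose $y_0>0$ so small that $\phi$ is smooth on $\mathcal U=\{0\leq\phi\leq y_0\}$ and all the surfaces $S_y=\{\phi=y\}$, $0\leq y\leq y_0$, are trapped. Put $\Omega_y=\{\phi\leq y\}$.

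For $z\in\mathcal U$, let $x(t;z)$ be the ray with $x(0)=z$ and $\xi(0)=\nabla\phi(z)$. The rays from each $S_y$ form a front, with $\rho=1$ at $t=0$. There is $\epsilon>0$ such that
\begin{equation}\label{trap0}
\sqrt v\,\theta\leq-2\epsilon\qquad\text{at }t=0\text{, on }\mathcal U.
\end{equation}
Constants in this section depend only on the data and on $S$.

Let $\nu=1/|\xi|$. By \eqref{gauss} we have $\xi\cdot d_zx=d\phi$. Hence the Jacobian of the map $z\mapsto x(t;z)$ has absolute value $\nu\rho^2$. By \eqref{rays},
\[
L\ln\nu=\partial_nc=-\frac{Lv-\Lb v}{2v}.
\]
Combining this with \eqref{var}, we find, as long as $\rho>0$,
\begin{equation}\label{Zeq}
L\ln Z=-\frac{\theta}{2v},\qquad\text{where }Z=\frac{\nu\sqrt v}{\rho}.
\end{equation}

Define the compact set
\[
E=\big\{z\in\mathcal U:\ (T,x(T;z))\notin I^+(\Omega_{\phi(z)})\big\}.
\]

\begin{lem}\label{lemsurv}
For $0\leq t<T$, we have $\rho>0$ on $E$, and $z\mapsto x(t;z)$ is injective on $E$. For each $y\in[0,y_0]$,
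\begin{equation}\label{arealow}
\int_{E\cap S_y}\rho(T)^2\,dS\geq\pi T^2V^{-2}.
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{causal}. We next observe that a causal curve which lies over $\Omega_y$ at a positive time belongs to $I^+(\Omega_y)$ from then on, because curves with constant $x$ are timelike. This applies to curves starting in the interior of $\Omega_y$, and to the inward normal rays of $S_y$.

Suppose that the rays from two distinct points $z,z'\in E$ meet at a time in $(0,T)$, and that $\phi(z)\leq\phi(z')$. Follow the first ray up to the meeting point and the second afterwards. If $\phi(z)<\phi(z')$, this curve starts in the interior of $\Omega_{\phi(z')}$. If $\phi(z)=\phi(z')$, it is a broken causal curve starting on $S_{\phi(z')}$. In both cases its endpoint lies in $I^+(\Omega_{\phi(z')})$, which contradicts $z'\in E$.

Finally, let $\Omega_y(T)$ be the slice of $J^+(\Omega_y)$ at time $T$. It is compact, and it contains a ball of radius $T/V$. A boundary point of $\Omega_y(T)$ is not in $I^+(\Omega_y)$. By the observation above and Lemma \ref{causal}, it has the form $x(T;z)$ with $z\in E\cap S_y$. The orthogonal projection of $\partial\Omega_y(T)$ to a plane contains a disc of radius $T/V$. The area formula now gives \eqref{arealow}.
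\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
By \eqref{mono} and \eqref{trap0}, we have $\rho\sqrt v\,\theta\leq-2\epsilon$ on $E$ for $t<T$. Hence \eqref{Zeq} gives
\begin{equation}\label{Zgrow}
\dot Z\geq\epsilon V^{-3/2}\,\frac Z\rho,\qquad Z\geq Z(0)\sim1.
\end{equation}
Since $c=1$ for $|x|\geq t+R$, all our rays stay in a ball of radius $t+C$. By injectivity,
\begin{equation}\label{vol}
\int_EZ\rho^3\,dz=\int_E\sqrt v\,\nu\rho^2\,dz\lesssim V^{1/2}(1+t)^3,\qquad0\leq t<T.
\end{equation}

Let $M(t)=\int_EZ\,dz$. It is positive by \eqref{arealow}. H\"older's inequality gives
\[
M\leq\Big(\int_E\frac Z\rho\,dz\Big)^{3/4}\Big(\int_EZ\rho^3\,dz\Big)^{1/4}.
\]
Together with \eqref{Zgrow} and \eqref{vol}, this yields
\[
M'(t)\gtrsim V^{-5/3}\,\frac{M(t)^{4/3}}{1+t}.
\]
We integrate the derivative of $-M^{-1/3}$ over $[0,T)$ and use $M(0)\sim|E|$. The result is
\begin{equation}\label{Eup}
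|E|^{1/3}\lesssim\frac{V^{5/3}}{\ln T}.
\end{equation}

On the other hand, \eqref{Zgrow}, \eqref{vol} and the continuity of $\rho$ give $\int_E\rho(T)^3\,dz\lesssim V^{1/2}T^3$. We integrate \eqref{arealow} over $y\in[0,y_0]$ and apply H\"older's inequality:
\[
T^2V^{-2}\lesssim\int_E\rho(T)^2\,dz\lesssim|E|^{1/3}\,V^{1/3}\,T^2.
\]
Comparing with \eqref{Eup}, we conclude that $\ln T\lesssim V^4$. \qed

\section{Radial solutions}\label{s6}

We return to a general speed and prove Theorem \ref{thm3}. From now on $u$ is radial, $L=\partial_t+c\partial_r$ and $\Lb=\partial_t-c\partial_r$. Outgoing and incoming rays are the integral curves of $L$ and $\Lb$. Set
\[
k=K(u),\qquad a=\frac{rLu}{\sqrt c},\qquad b=\frac{r\Lb u}{\sqrt c},\qquad\gamma=\frac{c'}{2c^{3/2}}>0,
\]
and
\[
P=k+a,\qquad N=k-b,\qquad D_+=\frac rcL,\qquad D_-=\frac rc\Lb.
\]
Then $D_\pm r=\pm r$. Condition \eqref{trappedrad} says that $\gamma(0)N>1$ at some point of $\{t=0\}$, where $\gamma(0)$ denotes the value at $u=0$.

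\subsection{Two monotone quantities}
The variables $a$ and $b$ are radial versions of the Riemann variables used in one dimension \cite{ghz,sugi}. Adding $\pm k$ absorbs the term $2u_r/r$ in the Laplacian exactly.

\begin{lem}\label{lemrad}
We have $D_+k=a$, $D_-k=b$, and
\begin{equation}\label{PN}
D_-P=-\gamma b^2,\qquad D_+N=\gamma a^2.
\end{equation}
Let $r(t;y)$ be a smooth family of outgoing rays with $\nu=\partial_yr>0$. Then
\begin{equation}\label{spacing}
D_+\ln\frac{\nu}{r\sqrt c}=-(1+\gamma b).
\end{equation}
Along an incoming ray crossing this family, $dy/dt=-2c/\nu$.
\end{lem}

\begin{proof}
The first two identities follow from the definitions. By \eqref{qwe} and $2cu_r=Lu-\Lb u$,
\[
\Lb Lu=\Big(\frac cr+\frac{c'}{2c}\Lb u\Big)(Lu-\Lb u),\qquad
L\Lb u=\Big(\frac cr-\frac{c'}{2c}Lu\Big)(Lu-\Lb u).
\]
Hence $\Lb a=-\sqrt c\,\Lb u-\gamma r(\Lb u)^2$ and $Lb=\sqrt c\,Lu-\gamma r(Lu)^2$. This is \eqref{PN}.

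Differentiating $\dot r=c$ in $y$ gives $L\ln\nu=c_r$. We also have
\begin{equation}\label{cr}
\frac{rc_r}c=\gamma(a-b),\qquad D_+\ln\sqrt c=\gamma a,
\end{equation}
and \eqref{spacing} follows. Along an incoming ray, $-c=c+\nu\,dy/dt$.
\end{proof}

Traced backward, an incoming ray reaches $t=0$. An outgoing ray reaches either $t=0$ or the axis, where $N=k$. Therefore
\begin{equation}\label{onesided}
P\leq\sup_{t=0}P,\qquad P\leq0\ \text{ for }r\geq R,\qquad N\geq\min\Big\{\inf_{t=0}N,\ \inf k\Big\}.
\end{equation}
We also record that
\begin{equation}\label{Lrk}
L(rk)=cP.
\end{equation}

\subsection{Proof of part a)}
Here constants may depend on $u$, $T_*$ and $r_1$. By hypothesis $k$ and $\gamma$ are bounded, and $c\leq\bar c$ for some constant $\bar c$. By \eqref{onesided}, $a$ and $b$ are bounded above. Put $\tau=\min\{T_*,r_1/(2\bar c)\}$ and
\[
\mathcal T=\big\{T_*-\tau\leq t<T_*,\ r\geq r_1/2+\bar c\,(t-T_*+\tau)\big\}.
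\]
Both backward rays from a point of $\mathcal T$ stay in $\mathcal T$ until time $T_*-\tau$.

In $\mathcal T$ we have $Lk\leq C_1$ and $\Lb k\leq C_1$ for some $C_1>0$. The bounded function $\zeta=2C_1t-k$ is then strictly increasing along both families of rays, with $|Lk|\leq L\zeta$ and $|\Lb k|\leq\Lb\zeta$. So \eqref{PN} gives
\[
|\Lb P|=\gamma|b||\Lb k|\lesssim|b|\,\Lb\zeta,\qquad|LN|=\gamma|a||Lk|\lesssim|a|\,L\zeta.
\]
Fix $T'<T_*$. Let $\mathcal M(s)$ be the supremum of $|a|+|b|$ over $\mathcal T\cap\{t\leq T',\ \zeta\leq s\}$, and let it be $0$ if this set is empty. We integrate along the two backward rays, using $\zeta$ as the parameter, and get
\[
\mathcal M(s)\leq C+C\int_{\inf\zeta}^s\mathcal M(s')\,ds',
\]
with $C$ independent of $T'$. By Gronwall's inequality, $a$ and $b$ are bounded in $\mathcal T$. This set contains all points with $t\geq T_*-\tau$ and $r\geq r_1$, so part a) follows. \qed

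\subsection{Proof of part b)}
Suppose that \eqref{trappedrad} holds and that $T_*=\infty$. There are $0<y_1<y_2$ and $N_*>1/\gamma(0)$ such that $N(0,y)\geq N_*$ for $y\in[y_1,y_2]$. Let $r(t;y)$ be the outgoing ray with $r(0;y)=y$, and call the union of these rays the \emph{bundle}. By \eqref{PN},
\begin{equation}\label{Nlow}
b\leq k-N_*\qquad\text{on the bundle, for all }t\geq0.
\end{equation}

If $\|u(t)\|_{L^\infty}\to0$, then for large $t$ we have $r\sim t$ and $1+\gamma b\leq-\epsilon$ on the bundle, for some $\epsilon>0$. By \eqref{spacing}, $\nu\gtrsim t^{1+\epsilon}$ uniformly in $y$. But $\int_{y_1}^{y_2}\nu\,dy\leq r(t;y_2)\lesssim t$. This is a contradiction. \qed

\subsection{Proof of part c)}
Suppose again that $T_*=\infty$, and keep the bundle from the previous subsection. Put
\[
k_0=\frac2{2+\alpha},\qquad m=\frac\alpha{2+\alpha}<1,\qquad\kappa=k+k_0=k_0(1+u)^{1+\alpha/2}>0.
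\]
Then $\gamma=m/\kappa$ and $\sqrt c=(\kappa/k_0)^m$. In particular, $mN_*/k_0>1$.

Let $j=\nu/(r\sqrt c)$. Along an incoming ray in the bundle, Lemma \ref{lemrad} gives $d\kappa/dy=-\frac12b\sqrt c\,j$. Suppose that such a ray crosses the whole bundle, and that $b\leq-N_*/2$ on it. Since $\kappa>0$ at the exit point, integration gives
\begin{equation}\label{cross}
\kappa^{1-m}\big|_{y=y_2}\gtrsim\int_{y_1}^{y_2}j\,dy.
\end{equation}
The rays of the bundle are ordered, and $r$ increases along each of them. After shrinking $[y_1,y_2]$, we may therefore assume one of the following.

\emph{Case 1: $r(t;y_1)\to\infty$.} By \eqref{onesided} and \eqref{Lrk}, $rk$ is nonincreasing along each ray once $r\geq R$. So $k\leq C/r$ on the bundle. By \eqref{Nlow}, for large $t$ we have on the bundle
\[
b\leq-N_*/2,\qquad\gamma b\leq-m\,\frac{N_*-k}{k_0+k}\leq-1-\epsilon
\]
for some $\epsilon>0$. By \eqref{spacing}, $j\to\infty$ uniformly in $y$. An incoming ray starting on the ray $y_2$ crosses the bundle in finite time, because $r(t;y_1)\to\infty$. As its starting time tends to infinity, the right side of \eqref{cross} tends to infinity while the left side stays bounded. This is a contradiction.

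\emph{Case 2: $r(t;y_2)$ is bounded.} By \eqref{Nlow} we have $b\leq\kappa$, so $\gamma b\leq m$. Since $\ln r$ is bounded on the bundle, \eqref{spacing} gives $j\gtrsim1$. Moreover $\int c\,dt<\infty$ along the ray $y_2$, so this ray contains points at which $\kappa$ is arbitrarily small.

Start an incoming ray at such a point, with $k<0$. While it stays in the bundle, \eqref{Nlow} and $D_-k=b$ show that $k$ decreases and $b\leq-N_*$. Thus
\[
\Lb(1+u)=\frac{\sqrt c\,b}r\leq-c_1(1+u)^{\alpha/2}
\]
for some $c_1>0$. Since $\alpha<2$ and $1+u$ remains positive, the ray must leave the bundle in finite time. So it crosses the bundle, and \eqref{cross} gives $\kappa\gtrsim1$ at its starting point. This is again a contradiction. \qed

\medskip
By \eqref{onesided} and \eqref{Lrk}, $k$ is bounded above for all radial data. In part c), $u$ is therefore bounded above. By part a), either $1+u$ has infimum $0$ on $[0,T_*)\times\R^3$, or the gradient blows up at the origin and nowhere else.

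\section{Outgoing pulses}\label{s7}

We prove Theorem \ref{thm4}. Constants may depend on $c$, $\Phi$, $\chi$ and $\sigma$. The solution vanishes for $r\geq t+1$, so we work in the region $r\leq t+1$.

\subsection{A third transport equation}
To control the solution near the axis we use $\Pi=D_+P$. Note that $\Pi/r=c^{-1}LP$ is smooth up to $r=0$. We regard $\gamma$ as a function of $k$.

\begin{lem}\label{lemPi}
We have
\begin{gather}
L(ra)=c\,\Pi,\qquad D_+b=a(1-\gamma a),\label{ab}\\
D_-\Big(\frac\Pi r\Big)=\gamma(a-b)\frac\Pi r+\frac1r\Big[\gamma b^2\big(1-\gamma(a-b)\big)-\gamma_k\,ab^2-2\gamma ab(1-\gamma a)\Big],\label{Pieq}\\
\Pi=\frac{2r}{\sqrt c}\big((ru_t)_r+c\,(ru)_{rr}\big)-\gamma ab.\label{Pidata}
\end{gather}
\end{lem}

\begin{proof}
The identities \eqref{ab} follow from Lemma \ref{lemrad}. Since $D_\pm=\frac rc\partial_t\pm r\partial_r$, the first formula in \eqref{cr} gives
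\[
[D_-,D_+]=-\big(1-\gamma(a-b)\big)(D_++D_-).
\]
Applying this to $P$ and using \eqref{PN}, we get
\[
D_-\Pi=-D_+(\gamma b^2)-\big(1-\gamma(a-b)\big)(\Pi-\gamma b^2).
\]
This is \eqref{Pieq}. Next we differentiate $\sqrt c\,a=ru_t+c\,((ru)_r-u)$ in $r$, using \eqref{cr} and $rk_r=(a-b)/2$. We find
\[
rP_r=\frac r{\sqrt c}\big((ru_t)_r+c\,(ru)_{rr}\big)-\frac12\gamma b(a-b).
\]
Since $\Pi=2rP_r+D_-P$, we obtain \eqref{Pidata}.
\end{proof}

\subsection{The initial data}
In this subsection $\Phi'$ is evaluated at $(r-1)/\delta$. The functions $\partial_ru_0$ and $\partial_r(ru_0)$ are bounded and supported in $[1-\delta,1]$. Integrating by parts in \eqref{pulse}, we get $u_1=-c\,\partial_ru_0+O(\delta)$.

For $r\leq1-\delta$ we have $u_0=0$, and $u_1$ is $\chi/r$ times a constant of size $O(\delta)$. For $r\geq1/2$ we have $(ru_1)_r+c\,(ru_0)_{rr}=0$. By \eqref{Pidata}, at $t=0$ we therefore have
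\begin{equation}\label{databd}
|k|\lesssim\delta,\qquad|a|+|\Pi|\lesssim\delta r,\qquad b=-2\Phi'+O(\delta r).
\end{equation}
In particular $N=2\Phi'+O(\delta)$, which proves part b) of Theorem \ref{thm4}. From now on we assume that $\beta<1$.

\subsection{Continuity argument}
Let $\eta=\delta^{2/3}$. Suppose that on $[0,T]$ we have
\begin{equation}\label{boot}
|u|\leq\delta^{1/2},\qquad|\Pi|\leq\eta\,r(1+t)^{-1-\sigma}.
\end{equation}
By \eqref{databd}, this holds for small $T$. We will improve both bounds.

We label the outgoing rays by $y\leq1$. For $y>0$ the ray starts at $(t_0,r_0)=(0,y)$, and for $y\leq0$ it starts at $(t_0,r_0)=(-y,0)$. At the starting point $\nu\sim1$, and along the ray $r\sim r_0+t-t_0$. We call a ray \emph{strong} if $1-\delta\leq y\leq1$, and \emph{weak} otherwise.

\emph{Estimates along outgoing rays.} By \eqref{ab}, \eqref{databd} and \eqref{boot},
\[
|ra|\lesssim\delta r_0^2+\eta\int_{t_0}^t(r_0+t'-t_0)(1+t')^{-1-\sigma}\,dt'.
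\]
If $1+t\leq2(1+t_0)$, the right side is $O(\eta r^2(1+t)^{-1-\sigma})$. Otherwise $r\sim1+t$, and it is $O(\eta(1+t)^{1-\sigma})$. In both cases
\begin{equation}\label{abd}
|a|\lesssim\eta\,r(1+t)^{-1-\sigma},\qquad\text{and hence}\qquad|Lb|\lesssim\eta(1+t)^{-1-\sigma}.
\end{equation}

On a weak ray the initial value of $b$ is $O(\delta r_0)$. We integrate $Lb$ and then use \eqref{spacing} in the form $L\ln(\nu/\sqrt c)=-c\gamma b/r$. This gives
\begin{equation}\label{weak}
|b|\lesssim\eta\,(1+t_0)^{-\sigma}\frac r{1+t},\qquad\nu\lesssim\Big(\frac{1+t}{1+t_0}\Big)^{C\eta}.
\end{equation}
On a strong ray we have $r\sim1+t$ and $b=-2\Phi'((y-1)/\delta)+O(\eta)$. Since $\gamma=c'(0)/2+O(\delta^{1/2})$, it follows that $-\gamma b\leq\beta+C\delta^{1/2}\leq1-\sigma$ for small $\delta$. So
\begin{equation}\label{strong}
|b|\lesssim1,\qquad\nu\lesssim(1+t)^{1-\sigma}.
\end{equation}

\emph{Estimates along incoming rays.} Fix $(t,r)$ with $r\leq t+1$. Follow the incoming ray backward until it meets $\{t=0\}$ or $\{r=t+1\}$, and call this segment $\Gamma$. At a point $(t',r')\in\Gamma$ we have $\frac12(t-t')\leq r'\leq t'+1$, so $1+t'\sim1+t$. On $\Gamma$ we have $c\,dt'=\frac12\nu\,|dy|$, and $y$ lies in $[-t,1]$.

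By \eqref{weak}, the contribution of the weak rays to $\int_\Gamma|b|\,c\,dt'/r'$ is at most a constant times
\[
\frac\eta{1+t}\int_{-t}^1(1+t_0)^{-\sigma}\Big(\frac{1+t}{1+t_0}\Big)^{C\eta}dy\lesssim\eta(1+t)^{-\sigma}.
\]
By \eqref{strong}, the contribution of the strong rays is $O(\delta(1+t)^{-\sigma})$. Moreover, $(|a|+|b|)/r'$ is $O(\eta/(1+t))$ on weak rays and $O(1/(1+t))$ on strong rays. Together with \eqref{abd}, this gives
\begin{gather}
\int_\Gamma(|a|+|b|)\,\frac{c\,dt'}{r'}\lesssim\eta(1+t)^{-\sigma},\label{int1}\\
\int_\Gamma\frac{|b|(|a|+|b|)}{r'}\,\frac{c\,dt'}{r'}\lesssim(\eta^2+\delta)(1+t)^{-1-\sigma}.\label{int2}
\end{gather}

If $\Gamma$ starts on $\{r=t+1\}$, then $k$ and $\Pi$ vanish at its starting point. If it starts on $\{t=0\}$, then $t\lesssim1$, and $k$ and $\Pi/r$ are $O(\delta)$ there. We integrate $D_-k=b$ along $\Gamma$ and use \eqref{int1}. We also integrate \eqref{Pieq}, in which the bracket is $O(|b|(|a|+|b|))$, and use \eqref{int1}, \eqref{int2} and Gronwall's inequality. Since $\eta^2\leq\delta$, we obtain
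\begin{equation}\label{improved}
|u|\lesssim\eta(1+t)^{-\sigma},\qquad|\Pi|\lesssim\delta\,r(1+t)^{-1-\sigma}.
\end{equation}
For small $\delta$ this improves \eqref{boot}. Hence \eqref{boot} holds on all of $[0,T_*)$.

\subsection{Proof of Theorem \ref{thm4}, part a)}
By \eqref{abd}, \eqref{weak} and \eqref{strong}, we have
\[
|\partial u|\lesssim\frac{|a|+|b|}r\lesssim\frac1{1+t}.
\]
Since $u$ is small, Section \ref{sec2.2} shows that $T_*=\infty$. By \eqref{improved}, we may now repeat the estimates above with $\eta=C\delta$. This gives $|u|\lesssim\delta(1+t)^{-\sigma}$ and $|Lb|\lesssim\delta(1+t)^{-1-\sigma}$. So $b$ converges along each outgoing ray, and its limit is within $O(\delta)$ of its initial value. Finally, $r(u_t-cu_r)=\sqrt c\,b$ and $c\to1$, so the last claim follows from \eqref{databd}. \qed

\end{document}
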